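\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\leqst}{\leq_{\mathrm{st}}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{uremark}[proposition]{Remark}
\newenvironment{remark}{\begin{uremark}\rm}{\end{uremark}}

\begin{document}
\title{Stochastic ordering of signed log-likelihoods\\ and Harremo\"es' conjecture on contingency tables}
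\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be hypergeometric, and let $G(k)$ be the signed square root of the likelihood ratio statistic for independence in the $2\times2$ table determined by $X=k$. We show that $\P[X<k]\leq\Phi(G(k))\leq\P[X\leq k]$ for all margins and all $k$, as conjectured by Harremo\"es in 2014. We prove the same inequalities, with the signed root $R$ of twice the Cram\'er transform in place of $G$, for every Bernoulli convolution. The binomial case is a theorem of Zubkov and Serov. For every sum $S$ of independent random variables with ranges of length at most one, we obtain $\P[S\leq x-2]\leq\Phi(R(x))\leq\P[S<x+2]$ for all real $x$. A Tusn\'ady inequality with the optimal quadratic term follows.

Two methods are used: (i) a single crossing argument for likelihood ratios, carried out in the parameter of an exponential tilt, and (ii) a comparison of point masses with normal increments. The results on sums need only (i). The conjecture needs both.
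\end{abstract}

\section{Introduction}
\subsection{Signed Log-Likelihoods}
\label{S1.1}
Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. For a bounded, nondegenerate random variable $S$ with mean $\mu$ and variance $\sigma^2$, put
$$\Lambda(\theta)=\log\E[e^{\theta S}]\quad\mbox{and}\quad I(x)=\sup_{\theta\in\R}\big(\theta x-\Lambda(\theta)\big).$$
The \emph{signed log-likelihood} of $S$ is the increasing map
$$R(x)=\sgn(x-\mu)\sqrt{2I(x)}\;\in[-\infty,\infty],\qquad x\in\R.$$
(Increasing and decreasing are meant in the weak sense.) In this notation, Chernoff's bound reads $\P[S\geq x]\leq e^{-R(x)^2/2}$ for $x\geq\mu$. For a normal law the tail probability is exactly $\Phi(-R(x))$. We ask how far $x$ has to be moved in order to turn this normal expression into an upper or a lower bound for other laws.

For the hypergeometric distribution there is a second and more explicit signed log-likelihood. Let $B,W\in\N$, $N=B+W$ and $1\leq n<N$. Then
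$$\hyp_{B,W,n}(\{k\})=\binom Bk\binom W{n-k}\Big/\binom Nn,\qquad k_*\leq k\leq k^*,$$
where $k_*=(n-W)^+$ and $k^*=B\wedge n$. The mean $\mu=nB/N$ lies strictly between $k_*$ and $k^*$. Each real $x\in[k_*,k^*]$ determines a table
\begin{equation}
\label{Etable}
\begin{pmatrix}a(x)&b(x)\\c(x)&d(x)\end{pmatrix}
=\begin{pmatrix}x&B-x\\n-x&W-n+x\end{pmatrix}
\end{equation}
with margins $B$, $W$, $n$ and $N-n$. With $0\log0=0$, let
\begin{equation}
\label{EG}
K(x)=\sum_{f=a,b,c,d}f(x)\log\frac{f(x)}{f(\mu)}
\quad\mbox{and}\quad G(x)=\sgn(x-\mu)\sqrt{2K(x)}.
\end{equation}
Thus $K(x)/N$ is the mutual information of the table, and $G(x)^2$ is the likelihood ratio statistic for testing independence.

\subsection{The Intersection Property}
Building on work of Alfers and Dinges \cite{AD}, Zubkov and Serov \cite{ZS} proved that every binomial random variable $S$ satisfies
\begin{equation}
\label{EZS}
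\P[S<k]\leq\Phi(R(k))\leq\P[S\leq k]\quad\mbox{for all }k\in\Z.
\end{equation}
In words, the graph of $\Phi$ meets every jump of the distribution function of $R(S)$. This is known as the \emph{intersection property}. For the Poisson distribution it was obtained by Harremo\"es and Tusn\'ady \cite{HT}. Harremo\"es \cite{H16} gave related inequalities for other exponential families with simple variance functions.

In \cite{H14}, Harremo\"es conjectured that the hypergeometric distribution has the intersection property with respect to $G$, and he supported this numerically. The conjecture says that the one-sided $p$-value of the likelihood ratio test always lies between the $p$-values of Fisher's exact test computed without and with the observed table. For example, if $B=W=n=4$ and $k=3$, then these three numbers are, in increasing order, $1/70$, $0.074$ and $17/70$. The proof in \cite{ZS} rests on the beta integral for binomial tails and does not cover this case.

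\subsection{Main Result}
\begin{theorem}
\label{T1}
Let $S=X_1+\ldots+X_n$ be a nondegenerate sum of independent random variables in (a) and (b).

\textbf{(a) Bernoulli convolutions. }If each $X_i$ takes values in $\{0,1\}$, then
\begin{equation}
\label{ETa}
\P[S<k]\leq\Phi(R(k))\leq\P[S\leq k]\quad\mbox{for all }k\in\Z.
\end{equation}

\textbf{(b) Bounded summands. }If each $X_i$ takes values in an interval of length one, then
\begin{equation}
\label{ETb}
\P[S\leq x-2]\leq\Phi(R(x))\leq\P[S<x+2]\quad\mbox{for all }x\in\R.
\end{equation}

\textbf{(c) Contingency tables. }If $X\sim\hyp_{B,W,n}$ with $B,W\in\N$ and $1\leq n<B+W$, then
\begin{equation}
\label{ETc}
\P[X<k]\leq\Phi(G(k))\leq\P[X\leq k]\quad\mbox{for }k=k_*,\ldots,k^*.
\end{equation}
\end{theorem}

Part (c) is Harremo\"es' conjecture. Part (a) contains (\ref{EZS}). For $k=\mu$ it reduces to the theorem of Jogdeo and Samuels \cite{JS} that an integer mean of a Bernoulli convolution is a median. Apart from such special cases, we know of no earlier proof of any of the three parts.

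Every hypergeometric distribution is a Bernoulli convolution, by a theorem of Vatutin and Mikhailov \cite{VM}. Since Bernoulli convolutions are stable under convolution and exponential tilting, (a) also covers the exact conditional test for a common odds ratio in any number of $2\times2$ tables. However, (c) is not a special case of (a), because $G$ differs from $R$. For each $k$, we will deduce one of the two inequalities in (\ref{ETc}) from (a). The other one is stronger than what (a) gives.

The theorem can be phrased in terms of couplings. Let $Z$ be standard normal, and define
$$Q(z)=\sup\{x:\,R(x)\leq z\}\quad\mbox{and}\quad \widetilde S=\inf\{x:\,\P[S\leq x]\geq\Phi(Z)\}.$$
Then $\widetilde S$ has the law of $S$.

\begin{corollary}
\label{C2}
Let $C=1$ in the situation of Theorem~\ref{T1}(a), and in particular for all hypergeometric distributions. Let $C=2$ in the situation of Theorem~\ref{T1}(b). Then
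\begin{equation}
\label{EC}
|\widetilde S-Q(Z)|\leq C\quad\mbox{and}\quad|\widetilde S-\mu-\sigma Z|\leq C+\frac{Z^2}4.
\end{equation}
In particular, $Q(Z)-C\leqst S\leqst Q(Z)+C$ in the usual stochastic order.
\end{corollary}

For Bernoulli convolutions, the constant $1$ in the first inequality and the factor $1/4$ in the second are optimal (Remark~\ref{Ropt}). For general bounded summands, the best constant in the first inequality lies in $[1,2]$. We have not determined it.

\textbf{Method 1} goes back to the approach of Klenke and Mattner \cite{KM} to the stochastic ordering of classical discrete distributions. They control the difference of two distribution functions at its two ends only, and exclude a change of sign in between by showing that a likelihood ratio crosses the level one just once \cite[Proposition~2.3]{KM}. In \cite[Section~5]{KM} they argue in this way along a continuous parameter of the distributions, as is also done for the binomial law in \cite{ZS}. We take as parameter the exponential tilt of $S$. Both sides of the desired inequality then become distribution functions of the tilt. Their likelihood ratio has no closed form, but it turns out to be monotone. This gives (a), (b) and one half of (c).

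\textbf{Method 2} gives the other half of (c). To the right of the mean, we bound each hypergeometric point mass by an increment of $\Phi\circ G$. The extreme right tail is checked separately.

\subsection{Organization of the Paper}
Section~\ref{S1.5} relates our results to known tail bounds and couplings. Methods 1 and 2 are carried out in Sections~\ref{S2} and \ref{S3}. Corollary~\ref{C2} is derived in Section~\ref{S4}.

\subsection{A Review on Tail Bounds and Quantile Couplings}
\label{S1.5}
In the range of normal behaviour, Chernoff's bound is too large by a factor of order $R(x)$. Talagrand \cite{Ta} restored this factor for bounded summands, and Fan, Grama and Liu \cite{FGL} proved two-sided versions. These results contain remainder terms and hold for a restricted range of deviations. In (\ref{ETb}), the whole error is absorbed in a fixed shift, and $x$ is arbitrary.

For the symmetric binomial distribution, the second inequality in (\ref{EC}) holds with the smaller bound $1+Z^2/8$. This is Tusn\'ady's inequality, a basic step in the Hungarian construction; see \cite{BM} and \cite{CP}. Castelle and Laurent-Bonvalot \cite{CL} proved a hypergeometric version under a balance condition on the margins. For more general sums, inequalities of this type originate with Koml\'os, Major and Tusn\'ady. They are usually stated with unspecified constants and for a restricted range of $S$; see the survey \cite{MZ}.

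\section{Method 1: Likelihood Ratios in the Tilting Parameter}
\label{S2}
We first reduce the inequalities to the monotonicity of one function. Then we verify this monotonicity in cases (a) and (b).

\subsection{A Criterion for the Normal Comparison}
\label{S2.1}
We need the following elementary form of the crossing principle of \cite{KM}.

\begin{lemma}
\label{Lcross}
Let $F$ and $H$ be continuously differentiable on an open interval, both with limit $0$ at its left end and limit $1$ at its right end. If $H'>0$ and $F'/H'$ is increasing, then $F\leq H$.
\end{lemma}
\textbf{Proof. }The derivative $H'\,(1-F'/H')$ of $H-F$ changes its sign at most once, and only from plus to minus. As $H-F$ tends to zero at both ends, it is nonnegative.\qed

Let $S$ be as in Section~\ref{S1.1}, with essential infimum $s_*$ and essential supremum $s^*$. Let $\P_\theta$ be the probability measure with density $e^{\theta S-\Lambda(\theta)}$ with respect to $\P$. Under $\P_\theta$, the mean of $S$ is $\Lambda'(\theta)$ and its variance is $V(\theta):=\Lambda''(\theta)>0$. Independent summands remain independent.

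For $x\in(s_*,s^*)$, there is a unique $\theta_x$ with $\Lambda'(\theta_x)=x$. Define
$$D(\theta)=\Lambda(\theta)-\theta x+I(x)\quad\mbox{and}\quad r(\theta)=\sgn(\theta-\theta_x)\sqrt{2D(\theta)}.$$
We have $D(\theta_x)=D'(\theta_x)=0$ and $D''=V>0$. Hence $r$ is a smooth bijection of $\R$, and
$$r'>0,\qquad rr'=D',\qquad r(0)=-R(x).$$

\begin{proposition}
\label{Pcrit}
Let $x<y$ and $F(\theta)=\P_\theta[S\geq y]$. If $x\in(s_*,s^*)$, assume that
\begin{equation}
\label{Ell}
\ell:=e^{D}F'/r'\quad\mbox{is increasing.}
\end{equation}
Then $\Phi(R(x))\leq\P[S<y]$.
\end{proposition}
\textbf{Proof. }We may assume $\P[S\geq y]>0$, so that $x<s^*$. If $x<s_*$, then $R(x)=-\infty$. If $x=s_*$, then $\Phi(R(x))\leq e^{-I(s_*)}=\P[S=s_*]\leq\P[S<y]$.

Now let $x\in(s_*,s^*)$. Since $y>s_*$ and $\P[S\geq y]>0$, we have $F(-\infty)=0$ and $F(\infty)=1$. The function $H=\Phi\circ r$ has the same limits, and $H'=e^{-D}r'/\sqrt{2\pi}$. Thus $F'/H'=\sqrt{2\pi}\,\ell$, and Lemma~\ref{Lcross} yields
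$\P[S\geq y]=F(0)\leq H(0)=1-\Phi(R(x))$.\qed

The left inequalities in (\ref{ETa}) and (\ref{ETb}) are the right inequalities for $n-S$ and $-S$, respectively. So it remains to check (\ref{Ell}), with $x=k$ and $y=k+1$ in case (a), and with $y=x+2$ in case (b).

\subsection{Proof of Theorem~\ref{T1}(a): Bernoulli Convolutions}
Constant summands only shift $S$ by an integer, so we discard them. Then $s_*=0$ and $s^*=n$, and we fix an integer $x=k$ with $0<k<n$. Write
$$p_i=p_i(\theta)=\P_\theta[X_i=1],\qquad q_i=1-p_i,\qquad \pi_i=\P_\theta[X_i=1\,|\,S=k].$$
Then $p_i'=p_iq_i$. The numbers $\pi_i\in(0,1)$ do not depend on $\theta$, and their sum is $k$. Put
$$w_+=\sum_{i=1}^np_i(1-\pi_i)\quad\mbox{and}\quad w_-=\sum_{i=1}^nq_i\pi_i.$$
We obtain
\begin{equation}
\label{EDprime}
D'=\sum_{i=1}^np_i-k=w_+-w_-,
\end{equation}
and for $F(\theta)=\P_\theta[S\geq k+1]$,
\begin{equation}
\label{EFprime}
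F'=\sum_{i=1}^np_iq_i\,\P_\theta[S-X_i=k]=\sum_{i=1}^np_i\,\P_\theta[X_i=0,\,S=k]=w_+\,\P_\theta[S=k].
\end{equation}

\begin{lemma}
\label{Lgamma}
The function $\gamma=(\log(w_+/w_-))'$ satisfies $\gamma\geq1$ and $\gamma'\leq1/2$.
\end{lemma}
\textbf{Proof. }Let $\langle\,\cdot\,\rangle_+$ and $\langle\,\cdot\,\rangle_-$ denote averages over $i$ with the weights $p_i(1-\pi_i)/w_+$ and $q_i\pi_i/w_-$, respectively. Then $\gamma=\alpha+\beta$, where
$$\alpha:=w_+'/w_+=\langle q\rangle_+\quad\mbox{and}\quad\beta:=-w_-'/w_-=\langle p\rangle_-.$$
Using $p_i''=p_iq_i(q_i-p_i)$, as well as $\langle q^2\rangle_+\leq\alpha$ and $\langle p^2\rangle_-\geq\beta^2$, we get
$$\alpha'=2\langle q^2\rangle_+-\alpha-\alpha^2\leq\alpha(1-\alpha)\quad\mbox{and}\quad
\beta'=\beta-2\langle p^2\rangle_-+\beta^2\leq\beta(1-\beta).$$
Hence $\gamma'\leq1/2$.

Since $\gamma=1+\langle p\rangle_--\langle p\rangle_+$, it remains to show $\langle p\rangle_-\geq\langle p\rangle_+$. The likelihood ratio of the two systems of weights is proportional to
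$$\lambda_i:=\frac{q_i\pi_i}{p_i(1-\pi_i)}=\frac{\P_\theta[S-X_i=k-1]}{\P_\theta[S-X_i=k]}.$$
Fix $i\neq j$ and let $t_m=\P_\theta[S-X_i-X_j=m]$. Then $\lambda_i=(q_jt_{k-1}+p_jt_{k-2})/(q_jt_k+p_jt_{k-1})$, and therefore
$$\lambda_i-\lambda_j=\frac{(p_i-p_j)(t_{k-1}^2-t_kt_{k-2})}{(q_jt_k+p_jt_{k-1})(q_it_k+p_it_{k-1})}.$$
The weights of a Bernoulli convolution are log-concave (Newton's inequalities), so $t_{k-1}^2\geq t_kt_{k-2}$. Thus $(\lambda_i)$ and $(p_i)$ are similarly ordered. Chebyshev's sum inequality gives $\langle p\rangle_-=\langle\lambda p\rangle_+/\langle\lambda\rangle_+\geq\langle p\rangle_+$.\qed

\textbf{Proof of Theorem~\ref{T1}(a). }Let $u=1-w_-/w_+$. Then $u'=(1-u)\gamma>0$, and $D'=w_+u$ by (\ref{EDprime}). In particular, $u(\theta_k)=0$. The product $e^{D(\theta)}\P_\theta[S=k]$ does not depend on $\theta$. By (\ref{EFprime}), for $\theta\neq\theta_k$ the function $\ell$ is thus a constant positive multiple of
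$$\frac{w_+}{r'}=\frac{w_+\,r}{D'}=\frac ru>0.$$
We take $u$ as the new variable. Then $\mathrm{d}D/\mathrm{d}u=u\kappa$ with $\kappa:=w_+/((1-u)\gamma)$. By Lemma~\ref{Lgamma},
$$\frac{\mathrm{d}}{\mathrm{d}\theta}\log\kappa=\frac{w_+'}{w_+}+\gamma-\frac{\gamma'}{\gamma}\geq0+1-\frac12>0.$$
So $\kappa$ is an increasing function of $u$, and hence so is
$$\Big(\frac ru\Big)^2=\frac{2D}{u^2}=2\int_0^1t\,\kappa(tu)\dd t.$$
This shows (\ref{Ell}), and Proposition~\ref{Pcrit} completes the proof.\qed

\subsection{Proof of Theorem~\ref{T1}(b): Bounded Summands}
Let $\Lambda_i(\theta)=\log\E[e^{\theta X_i}]$. Since $\Lambda_i'(\theta)=\E_\theta[X_i]$, we have $|X_i-\Lambda_i'(\theta)|\leq1$. Hence the third central moment of $X_i$ under $\P_\theta$ is bounded in absolute value by its variance. Summing over $i$ gives
\begin{equation}
\label{EV}
|V'|\leq V.
\end{equation}

\begin{lemma}
\label{Lr}
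For every $x\in(s_*,s^*)$, the map $\theta\mapsto e^{-\theta}r'(\theta)$ is decreasing.
\end{lemma}
\textbf{Proof. }Let $\theta\neq\theta_x$. For $\tau$ between $\theta_x$ and $\theta$, (\ref{EV}) and $D''=V$ imply
$|V(\theta)-V(\tau)|\leq|D'(\theta)-D'(\tau)|\leq|D'(\theta)|$. Consequently,
$$\Big|V(\theta)D(\theta)-\tfrac12D'(\theta)^2\Big|=\Big|\int_{\theta_x}^\theta\big(V(\theta)-V(\tau)\big)D'(\tau)\dd\tau\Big|\leq|D'(\theta)|\,D(\theta).$$
As $r'=D'/r$, it follows that $(\log r')'=V/D'-D'/(2D)\leq1$.\qed

\textbf{Proof of Theorem~\ref{T1}(b). }Let $x\in(s_*,s^*)$, $y=x+2$ and $F(\theta)=\P_\theta[S\geq y]$. Let $Y_i$ be a copy of $X_i$, independent of $X_1,\ldots,X_n$, and consider the event
$$A_i=\{S-X_i+Y_i<y\leq S\}.$$
If $Y_i$ is tilted in the same way as $X_i$, then symmetrization in $(X_i,Y_i)$ gives
$$F'(\theta)=\sum_{i=1}^n\Cov_\theta\big[X_i,\mathbf{1}_{\{S\geq y\}}\big]=\sum_{i=1}^n\E_\theta\big[(X_i-Y_i)\mathbf{1}_{A_i}\big].$$
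In terms of the untilted measure, this means
$$e^{D(\theta)}F'(\theta)=e^{I(x)}\sum_{i=1}^n\E\Big[(X_i-Y_i)\,\mathbf{1}_{A_i}\exp\big(\theta(S-x)+\theta Y_i-\Lambda_i(\theta)\big)\Big].$$
On $A_i$ we have $X_i>Y_i$, and the derivative of the exponent is
$$(S-x)+(Y_i-\Lambda_i'(\theta))\geq2-1=1.$$
Hence $e^{-\theta}e^{D(\theta)}F'(\theta)$ is nonnegative and increasing. Together with Lemma~\ref{Lr}, this shows (\ref{Ell}), and Proposition~\ref{Pcrit} applies.\qed

\section{Method 2: Comparison of Point Masses}
\label{S3}
In this section $X\sim\hyp_{B,W,n}$, and $\Lambda$, $I$, $R$ and $\P_\theta$ refer to $S=X$. Passing from $X$ to $n-X\sim\hyp_{W,B,n}$ interchanges the rows of (\ref{Etable}) and reverses the sign of $G$. Therefore Theorem~\ref{T1}(c) is equivalent to
\begin{equation}
\label{Egoal}
\P[X>k]\leq\Phi(-G(k))\leq\P[X\geq k]\quad\mbox{for all integers }k\in[\mu,k^*].
\end{equation}
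Since $a(\mu)d(\mu)=b(\mu)c(\mu)$, on $(k_*,k^*)$ we have
\begin{equation}
\label{EKder}
K'=\log\frac{ad}{bc},\qquad K''=\frac1a+\frac1b+\frac1c+\frac1d,\qquad|K'''|\leq(K'')^2.
\end{equation}

\subsection{Two Bounds for the Mutual Information}
\begin{lemma}
\label{LIK}
For $x\in[\mu,k^*]$, we have $R(x)\leq G(x)$.
\end{lemma}
\textbf{Proof. }Let $\mu\leq x<k^*$ and $\theta=\theta_x\geq0$. For integers $k_*<j\leq k^*$,
$$a(j)\,d(j)\,\P_\theta[X=j]=e^\theta\,b(j-1)\,c(j-1)\,\P_\theta[X=j-1].$$
The monic quadratic polynomials $ad$ and $bc$ vanish at $k_*$ and $k^*$, respectively. Summation over $j$ thus gives the classical identity (see \cite[Chapter~7]{MN})
$$a(x)d(x)+V(\theta)=e^\theta\big(b(x)c(x)+V(\theta)\big).$$
It implies $a(x)d(x)\geq e^\theta b(x)c(x)$, that is, $K'(x)\geq\theta_x=I'(x)$. Since $K(\mu)=I(\mu)=0$, we get $I\leq K$ on $[\mu,k^*)$. This extends to $k^*$, because $K$ is continuous and $I$ is lower semicontinuous.\qed

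For the bound in the other direction, define
$$\varrho(x)=\frac{BWn(N-n)}{N\,a(x)b(x)c(x)d(x)}.$$

\begin{lemma}
\label{Lrho}
Let $\mu\leq x<k^*$ and $\theta=K'(x)\geq0$. Then
\begin{equation}
\label{Erho1}
\varrho(x)\leq K''(x)\cosh^2(\theta/4)
\end{equation}
and
\begin{equation}
\label{Erho2}
G(x)\sqrt{\varrho(x)}\leq(e^\theta-1)\,e^{-\theta/4}.
\end{equation}
\end{lemma}
\textbf{Proof. }Let $\Delta=ad-bc$. Then $(a+b)(a+c)=aN-\Delta$ and $(d+b)(d+c)=dN-\Delta$. Multiplying these identities, we find
$$BWn(N-n)=N\big(ad(b+c)+bc(a+d)\big)+\Delta^2.$$
Hence
$$\varrho=K''+\frac4N\sinh^2(\theta/2)=K''+\frac{16}N\sinh^2(\theta/4)\cosh^2(\theta/4).$$
By the inequality of arithmetic and geometric means,
$$NK''\geq4\big(\sqrt{ad}+\sqrt{bc}\big)\Big(\frac1{\sqrt{ad}}+\frac1{\sqrt{bc}}\Big)=16\cosh^2(\theta/4).$$
So $\varrho\leq K''\,(1+\sinh^2(\theta/4))$, which is (\ref{Erho1}).

Let $s(\tau)$ be the value of $1/K''$ at the point where $K'=\tau$. By (\ref{EKder}), we have $|(\log s)'|=|K'''|/(K'')^2\leq1$. Therefore
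$$K(x)=\int_0^\theta\tau s(\tau)\dd\tau\leq s(\theta)\int_0^\theta\tau e^{\theta-\tau}\dd\tau=s(\theta)(e^\theta-1-\theta)\leq2s(\theta)\,(e^{\theta/2}-1)^2.$$
The last step follows by integrating $e^\tau-1\leq2e^{\tau/2}(e^{\tau/2}-1)$ over $[0,\theta]$. With (\ref{Erho1}), we get $G\sqrt\varrho\leq2(e^{\theta/2}-1)\cosh(\theta/4)$, which is (\ref{Erho2}).\qed

\subsection{The Point Masses}
Fix an integer $k$ with $\mu\leq k<k^*$. From now on, $a,b,c,d\in\N$ are the entries of the table at $k$, and
$$\theta=K'(k)\geq0,\qquad\omega=\frac{ad}{(a+1)(d+1)}.$$
Write $m!=\sqrt{2\pi m}\,(m/e)^me^{\ve(m)}$ for $m\in\N$. By Robbins \cite{Ro},
\begin{equation}
\label{ERob}
\frac1{12m+1}<\ve(m)<\frac1{12m}.
\end{equation}
In particular, $\ve$ is positive and decreasing. We have
$$\P[X=k]=\frac{B!\,W!\,n!\,(N-n)!}{N!\,a!\,b!\,c!\,d!}=\varphi(G(k))\sqrt{\varrho(k)}\;e^\eta,$$
where
$$\eta=\ve(a+b)+\ve(a+c)+\ve(d+c)+\ve(d+b)-\ve(N)-\ve(a)-\ve(b)-\ve(c)-\ve(d).$$
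Bound the first four terms by $\ve(a),\ve(c),\ve(d),\ve(b)$, or alternatively by $\ve(a),\ve(a+1),\ve(d),\ve(d+1)$. This gives
\begin{equation}
\label{Eeta}
\eta\leq0\quad\mbox{and}\quad\eta\leq\ve(a+1)+\ve(d+1)-\ve(b)-\ve(c).
\end{equation}
Since $\P[X=k+1]/\P[X=k]=bc/((a+1)(d+1))=\omega e^{-\theta}$, we arrive at
\begin{equation}
\label{Emass}
\P[X=k+1]=\varphi(G(k))\sqrt{\varrho(k)}\;\omega\,e^{\eta-\theta}.
\end{equation}

\begin{lemma}
\label{Linner}
If $\mu\leq k\leq k^*-2$, then $\P[X=k+1]\leq\Phi(G(k+1))-\Phi(G(k))$.
\end{lemma}
\textbf{Proof. }Here $b,c\geq2$. For $t\in[0,1]$, put
$$y_m(t)=\log(1+t/m),\quad z_m(t)=-\log(1-t/m),\quad y=y_a+y_d,\quad z=z_b+z_c.$$
Then $K'(k+t)=\theta+y(t)+z(t)$ and $\varrho(k+t)=\varrho(k)\,e^{z(t)-y(t)}$.

\textbf{Step 1. }We bound the derivative of $\Phi\circ G$ from below. Let
$$L(\tau)=\log\frac{\sinh(\tau/2)}{\tau/2}=\sum_{j=1}^\infty\log\Big(1+\frac{\tau^2}{4\pi^2j^2}\Big).$$
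This is the cumulant generating function of the uniform law on $[-1/2,1/2]$, so $L'\leq1/2$. The series shows that $L'(\tau)\leq\tau/12$ for $\tau\geq0$. Hence
$$L(\theta+y+z)\leq L(\theta)+\frac y2+\frac{\theta z}{12}+\frac{z^2}{24}.$$
On $(\mu,k^*)$, inequality (\ref{Erho2}) yields
$$G'=\frac{K'}G\geq\sqrt\varrho\;\exp\Big(-\frac{K'}4-L(K')\Big).$$
Moreover, $\varphi(G(k+t))=\varphi(G(k))\exp\big(-\theta t-\int_0^t(y+z)\big)$. Combining these facts, for $t\in(0,1]$ we get
\begin{equation}
\label{Edens}
(\Phi\circ G)'(k+t)\geq\varphi(G(k))\sqrt{\varrho(k)}\;e^{-3\theta/4}\,f(t)\,e^{z(t)/4-h(t)}.
\end{equation}
Here $f(t)=\exp(-\theta t+\theta/2-L(\theta))$ is a probability density on $[0,1]$, and $h$ is the increasing function
$$h(t)=\int_0^t\big(y(\tau)+z(\tau)\big)\dd\tau+\frac54\,y(t)+\frac{\theta z(t)}{12}+\frac{z(t)^2}{24}.$$
Let $T$ have density $f$. We integrate (\ref{Edens}), apply Jensen's inequality and compare with (\ref{Emass}). This reduces the lemma to
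\begin{equation}
\label{Eneed}
\frac\theta4+\E\Big[\frac{z(T)}4-h(T)\Big]\geq\eta+\log\omega.
\end{equation}

\textbf{Step 2. }We separate the four cells. Since $f$ is decreasing, $T$ can be coupled with a uniform variable $U$ on $[0,1]$ such that $T\leq U$. Then $h(T)\leq h(U)$ and $\E[U-T]=L'(\theta)\leq\theta/12$. As $b,c\geq2$, we have $z'\leq2$ and $z\leq2\log2<3/2$. Hence
$$\E[z(T)/4]\geq\E[z(U)/4]-\theta/24\quad\mbox{and}\quad\theta z/12\leq\theta/8.$$
Now $1/4>1/24+1/8$ and $z^2\leq2z_b^2+2z_c^2$. Thus the left hand side of (\ref{Eneed}) is at least
$$\sum_{m=b,c}\int_0^1\Big[\Big(t-\frac34\Big)z_m(t)-\frac{z_m(t)^2}{12}\Big]\dd t\;-\sum_{m=a,d}\int_0^1\Big(\frac94-t\Big)y_m(t)\dd t.$$
In view of (\ref{Eeta}) and $\log\omega=-y_a(1)-y_d(1)$, it suffices to show
\begin{equation}
\label{EA}
y_m(1)-\int_0^1\Big(\frac94-t\Big)y_m(t)\dd t\geq\ve(m+1)\quad\mbox{for }m\geq1
\end{equation}
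and
\begin{equation}
\label{EB}
\int_0^1\Big[\Big(t-\frac34\Big)z_m(t)-\frac{z_m(t)^2}{12}\Big]\dd t\geq-\ve(m)\quad\mbox{for }m\geq2.
\end{equation}

\textbf{Step 3. }The ratio $y_m'(t)/y_1'(t)=(1+t)/(m+t)$ is increasing. By Lemma~\ref{Lcross}, we have $y_m(t)/y_m(1)\leq\log(1+t)/\log2$. Further,
$$\int_0^1\Big(\frac94-t\Big)\frac{\log(1+t)}{\log2}\dd t=\frac92-\frac5{2\log2}<\frac9{10}.$$
So the left hand side of (\ref{EA}) is at least $y_m(1)/10\geq1/(10(m+1))$, and (\ref{EA}) follows from (\ref{ERob}).

For (\ref{EB}), expand $z_m(t)=\sum_{j\geq1}t^j/(jm^j)$. The integral
$$\int_0^1\Big(t-\frac34\Big)t^j\dd t=\frac{j-2}{4(j+1)(j+2)}$$
equals $-1/24$ for $j=1$ and is nonnegative for $j\geq2$. Since $t/m\leq1/2$, convexity gives $z_m(t)\leq(2\log2)\,t/m$, and thus $z_m(t)^2\leq2t^2/m^2\leq t^2/m$. Hence the left hand side of (\ref{EB}) is at least
$$-\frac1{24m}-\frac1{36m}=-\frac5{72m}\geq-\frac1{12m+1}.$$
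By (\ref{ERob}), this proves (\ref{EB}).\qed

We are left with the extreme right tail.

\begin{lemma}
\label{Llast}
If $\mu\leq k=k^*-1$, then $\P[X=k^*]\leq\Phi(-G(k))$.
\end{lemma}
\textbf{Proof. }The normal hazard rate $\varphi(g)/\Phi(-g)$ has derivative $1-\Var[Z\,|\,Z>g]\leq1$. Hence it is at most $g+\sqrt{2/\pi}$ for $g\geq0$. By (\ref{Emass}) and $\eta\leq0$, it suffices to show
$$\omega\sqrt{\varrho(k)}\,\big(G(k)+\sqrt{2/\pi}\big)\leq e^\theta.$$
Let $v=e^{\theta/4}\geq1$ and $M=\omega^2K''(k)$. By Lemma~\ref{Lrho} and $\omega\leq1$, the last inequality follows from
\begin{equation}
\label{Ev}
\sqrt{\frac{2M}\pi}\;\frac{v+v^{-1}}2\leq v^4-v^3+v^{-1}.
\end{equation}
With $\tau=1/a+1/d$, we have $\omega\leq1/(1+\tau)$ and thus
$$M\leq\frac{1/b+1/c+\tau}{(1+\tau)^2}\leq2.$$

\emph{Case 1.}\quad Let $v\geq2$. Then the left hand side of (\ref{Ev}) is at most $2v$, and the right hand side is at least $v^3\geq2v$.

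\emph{Case 2.}\quad Let $v<2$. If $b\vee c\geq2$, then $M\leq3/2$. If $b=c=1$, then $ad=v^4<16$, so that $\tau>1/2$ and $M\leq10/9$. In both situations $M<\pi/2$, and (\ref{Ev}) follows from
$(v+v^{-1})/2\leq v-1+v^{-1}\leq v^3(v-1)+v^{-1}$.\qed

\subsection{Proof of Theorem~\ref{T1}(c): Contingency Tables}
We verify (\ref{Egoal}). By \cite{VM}, the law of $X$ is a Bernoulli convolution. Theorem~\ref{T1}(a) and Lemma~\ref{LIK} therefore give
$$\P[X\geq k]\geq\Phi(-R(k))\geq\Phi(-G(k)).$$
The left inequality in (\ref{Egoal}) is trivial for $k=k^*$. For $\mu\leq k<k^*$, Lemmas~\ref{Linner} and \ref{Llast} yield
$$\P[X>k]\leq\sum_{j=k}^{k^*-2}\big[\Phi(G(j+1))-\Phi(G(j))\big]+\Phi(-G(k^*-1))=\Phi(-G(k)).$$
This completes the proof.\qed

\section{Coupling}
\label{S4}
\textbf{Proof of Corollary~\ref{C2}. }In both situations we have
\begin{equation}
\label{Ereal}
\P[S\leq x-C]\leq\Phi(R(x))\leq\P[S<x+C]\quad\mbox{for all }x\in\R.
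\end{equation}
For $C=2$ this is (\ref{ETb}). For $C=1$, apply (\ref{ETa}) at $\lfloor x\rfloor$ and $\lceil x\rceil$.

The function $R$ is strictly increasing on $[s_*,s^*]$. It equals $-\infty$ to the left and $\infty$ to the right of this interval. Hence
\begin{equation}
\label{EQ}
R(x)<z\;\mbox{ for }x<Q(z)\quad\mbox{and}\quad R(x)>z\;\mbox{ for }x>Q(z).
\end{equation}
By (\ref{Ereal}), we get $\widetilde S\geq x-C$ for all $x<Q(Z)$, and $\widetilde S\leq x+C$ for all $x>Q(Z)$. This is the first inequality in (\ref{EC}).

For the second one, we show $|Q(z)-\mu-\sigma z|\leq z^2/4$. By (\ref{EQ}), replacing $S$ by $-S$ turns $Q(z)$ into $-Q(-z)$. Since $Q(0)=\mu$, we may assume $z>0$. Then $R(x)\leq z$ holds if and only if $\theta x-\Lambda(\theta)\leq z^2/2$ for all $\theta>0$. That is,
$$Q(z)-\mu=\inf_{\theta>0}\frac{\Lambda(\theta)-\mu\theta+z^2/2}\theta.$$
By (\ref{EV}), we have $\sigma^2e^{-\theta}\leq V(\theta)\leq\sigma^2e^\theta$ for $\theta>0$. Integrating twice and using $(2-\theta)e^\theta\leq2+\theta$, we obtain
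$$\frac{\sigma^2\theta^2}{2+\theta}\leq\sigma^2(e^{-\theta}-1+\theta)\leq\Lambda(\theta)-\mu\theta\leq\sigma^2(e^\theta-1-\theta)\leq\frac{\sigma^2\theta^2}{2-\theta},$$
where the last step requires $\theta<2$. With $v=\theta/(2\pm\theta)$,
$$\frac{\sigma^2\theta}{2\pm\theta}+\frac{z^2}{2\theta}=\sigma^2v+\frac{z^2}{4v}\mp\frac{z^2}4.$$
The minimum of $\sigma^2v+z^2/(4v)$ over $v>0$ is $\sigma z$, and $\theta/(2-\theta)$ runs through $(0,\infty)$ for $\theta\in(0,2)$. Both bounds for $Q(z)$ follow.\qed

\begin{remark}
\label{Ropt}
Let $S$ be a single Bernoulli variable with mean $p$, and fix $x\in(0,1)$. As $p\downarrow0$, we have $\Phi(-R(x))=p^{x+o(1)}$, which eventually exceeds $p$. So the event $\{\widetilde S=0,\;Q(Z)\geq x\}$ has positive probability for small $p$. Hence the first inequality in (\ref{EC}) fails for every $C<1$.

Now let $S$ be binomial with parameters $n$ and $p$. At $Z=-2\sigma$, the trivial bound $\widetilde S\geq0$ gives
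$$\widetilde S-\mu-\sigma Z\geq np(1-2p)=\frac{1-2p}{1-p}\,\frac{Z^2}4.$$
Taking $p$ small and then $n$ large, we see that the factor $1/4$ in (\ref{EC}) cannot be lowered, whatever the additive constant.\hfill$\Diamond$
\end{remark}

\begin{thebibliography}{99}
\bibitem{AD} D.~Alfers and H.~Dinges. A normal approximation for beta and gamma tail probabilities. \emph{Z. Wahrsch. Verw. Gebiete} 65 (1984), 399--420.
\bibitem{BM} J.~Bretagnolle and P.~Massart. Hungarian constructions from the nonasymptotic viewpoint. \emph{Ann. Probab.} 17 (1989), 239--256.
\bibitem{CP} A.~Carter and D.~Pollard. Tusn\'ady's inequality revisited. \emph{Ann. Statist.} 32 (2004), 2731--2741.
\bibitem{CL} N.~Castelle and F.~Laurent-Bonvalot. Strong approximations of bivariate uniform empirical processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998), 425--480.
\bibitem{FGL} X.~Fan, I.~Grama and Q.~Liu. Sharp large deviation results for sums of independent random variables. \emph{Sci. China Math.} 58 (2015), 1939--1958.
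\bibitem{H14} P.~Harremo\"es. Mutual information of contingency tables and related inequalities. \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2014.
\bibitem{H16} P.~Harremo\"es. Bounds on tail probabilities for negative binomial distributions. \emph{Kybernetika} 52 (2016), 943--966.
\bibitem{HT} P.~Harremo\"es and G.~Tusn\'ady. Information divergence is more $\chi^2$-distributed than the $\chi^2$-statistics. \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2012.
\bibitem{JS} K.~Jogdeo and S.~M. Samuels. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.} 39 (1968), 1191--1195.
\bibitem{KM} A.~Klenke and L.~Mattner. Stochastic ordering of classical discrete distributions. \emph{Adv. in Appl. Probab.} 42 (2010), 392--410.
\bibitem{MZ} D.~M. Mason and H.~H. Zhou. Quantile coupling inequalities and their applications. \emph{Probab. Surv.} 9 (2012), 439--479.
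\bibitem{MN} P.~McCullagh and J.~A. Nelder. \emph{Generalized Linear Models}. Second edition, Chapman and Hall, London, 1989.
\bibitem{Ro} H.~Robbins. A remark on Stirling's formula. \emph{Amer. Math. Monthly} 62 (1955), 26--29.
\bibitem{Ta} M.~Talagrand. The missing factor in Hoeffding's inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31 (1995), 689--702.
\bibitem{VM} V.~A. Vatutin and V.~G. Mikhailov. Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles. \emph{Theory Probab. Appl.} 27 (1982), 734--743.
\bibitem{ZS} A.~M. Zubkov and A.~A. Serov. A complete proof of universal inequalities for the distribution function of the binomial law. \emph{Theory Probab. Appl.} 57 (2013), 539--544.
\end{thebibliography}
\end{document}
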